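\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Rad}{\operatorname{Rad}}
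\newcommand{\re}{\operatorname{Re}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[The radical of semicrossed products]{The Jacobson radical of semicrossed products and tensor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Jacobson radical of the semicrossed product of an arbitrary C*-algebra by an arbitrary $*$-endomorphism, and more generally of the tensor algebra of any C*-correspondence. The bidual of the correspondence behaves like a directed graph, and an element is in the radical exactly when its constant term is zero and its Fourier coefficients vanish on the strongly connected parts of this graph. The radical is also the common kernel of the completely contractive irreducible representations on Hilbert space. For automorphisms of C*-algebras and for multivariable dynamical systems, this yields a description by topological recurrence. In contrast with those cases, a tensor algebra can be prime while all of its elements without constant term are quasinilpotent.
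\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\alpha$ be a $*$-endomorphism of a C*-algebra $\fA$. The semicrossed product $\fA\times_\alpha\bZ_+$ of Peters \cite{Pet} is the universal operator algebra for pairs consisting of a $*$-representation $\sigma$ of $\fA$ and a contraction $T$ such that
\[ \sigma(b)T=T\sigma(\alpha(b))\quad\text{for all } b\in\fA . \]
Its elements have Fourier series $\sum_{n\ge0}\ft^nb_n$. It is the basic example of the tensor algebra of a C*-correspondence $E$ over $\fA$ \cite{MS}, whose elements have Fourier series $\sum_{n\ge0}a_n$ with $a_n\in E^{\otimes n}$.

These algebras also serve as hosts for semicrossed products with nonselfadjoint coefficients. When $\alpha$ comes from a finite Blaschke product, Davidson and Katsoulis \cite{DK} showed that $\mathrm A(\bD)\times_\alpha\bZ_+$ is a subalgebra of $\rC(\bT)\times_\alpha\bZ_+$. Khemphet and Peters \cite{KP} then carried the description of the radical from the larger algebra to the smaller one. That description was available because $\rC(\bT)$ is commutative and only one map is involved.

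In this paper we compute the radical of every tensor algebra. Think of the central projections of $\fA^{**}$ as the sets of vertices of a graph, with a path of length $n$ from $c'$ to $c$ when $cE^{\otimes n}c'\neq0$. A central projection $z\ne0$ is \emph{strongly connected} if there is a path of positive length from each of its nonzero central subprojections to each other one. Theorem~\ref{main} states that the radical is
\[
 \big\{a : a_0=0 \text{ and } za_nz=0 \text{ for all } n\ge1 \text{ and all strongly connected } z\big\}.
\]
It also states that the radical is the common kernel of the completely contractive irreducible representations on Hilbert space, with irreducibility understood either algebraically or topologically. Nothing is assumed about $\fA$ or $E$.

Both inclusions are proved by constructing states which have norm one on the elements without constant term. In Section~\ref{S:connected} we start from a strongly connected projection and use the comparison theory of von Neumann algebras. In Section~\ref{S:radius} we start from an element with nonzero spectral radius and use the maximum principle.

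Section~\ref{S:applications} contains the consequences. When $\alpha$ is an automorphism, the radical of $\fA\times_\alpha\bZ_+$ is determined by the Birkhoff centre of the action on $\Prim\fA$. For a multivariable dynamical system it is determined by the recurrent infinite paths. In general one cannot reach the radical by discarding nilpotent ideals, as one does in the classical case. Theorem~\ref{example} gives a prime tensor algebra, with commutative coefficients, whose radical is as large as possible.

The problem goes back to Arveson and Josephson \cite{AJ}. After work of Muhly \cite{Muh}, Peters \cite{Pet,Pet2}, and Mastrangelo, Muhly and Solel \cite{MMS}, it was solved for $\rC_0(X)\times\bZ_+^d$, with $X$ metrizable, by Donsig, Katavolos and Manoussos \cite{DKM}. They showed in particular that these algebras are semisimple whenever they are semiprime. The role of cycles for graph algebras appears in \cite{KrP,DKnest}, and semisimplicity for multivariable systems was characterized in \cite{DKmem}. To our knowledge the radical had not been determined for automorphisms of general C*-algebras, or for multivariable systems. We borrow several ideas. The projection in Lemma~\ref{transitive} is the structure projection of free semigroup algebra theory \cite{DKP,DLP}. Superharmonic operators were connected with absolute continuity for tensor algebras in \cite{MS2}. The products in Corollary~\ref{tensor} come from \cite{Don,DKM}.

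\section{The Tensor Algebra}\label{S:tensor}

Let $E$ be a C*-correspondence over $\fA$. Its Toeplitz algebra $\fB$ is the C*-algebra generated by $\fA$ and the creation operators on the Fock module. We regard $E_0=\fA$ and $E_n=E^{\otimes n}$ as subspaces of $\fB$, so that
\[ E_mE_n\subset E_{m+n}\quad\text{and}\quad E_m^*E_{m+n}\subset E_n . \]
The tensor algebra $\A$ is the closed span of the $E_n$, and $\fB$ is the closed span of $\A\A^*$. Let $\A_n$ be the closed span of the $E_m$ with $m\ge n$. Compression to the first summand of the Fock module is a conditional expectation $\Phi:\fB\to\fA$ which annihilates $\A_1$.

Each $a\in\A$ has Fourier coefficients $a_n\in E_n$, and is the limit of its Fej\'er means $F_N(a)$. For $|\zeta|\le1$ there is a completely contractive endomorphism $a\mapsto a(\zeta)$ of $\A$ which multiplies $E_n$ by $\zeta^n$. The function $a(\zeta)$ is continuous on $\overline{\bD}$ and holomorphic on $\bD$. For $|\zeta|=1$ these are the gauge automorphisms.

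The bidual of a closed subspace of $\fB$ is identified with its weak-$*$ closure in $\fB^{**}$, and bounded maps are extended to biduals without change of notation. Put $\E_n=E_n^{**}$. This is a self-dual Hilbert module over $\fA^{**}$ \cite{Pas}, and it contains the partial isometry in the polar decomposition of each of its elements.

\begin{defn}
A nonzero central projection $z\in\fA^{**}$ is \emph{strongly connected} if, for all nonzero central projections $c,c'\le z$, there is an $n\ge1$ with $c\,\E_nc'\ne0$.
\end{defn}

Irreducible representations are always assumed to be nonzero.

\begin{thm}\label{main}
Let $\A$ be the tensor algebra of a C*-correspondence, and let $a\in\A$. The following are equivalent.
\begin{enumerate}
\item $a\in\Rad\A$.
\item $\rho(a)=0$ for every completely contractive, algebraically irreducible representation $\rho$ of $\A$ on a Hilbert space.
\item $\rho(a)=0$ for every completely contractive, topologically irreducible representation $\rho$ of $\A$ on a Hilbert space.
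\item $a_0=0$, and $za_nz=0$ for all $n\ge1$ and all strongly connected $z$.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{S:radius}. Adjoin to $\fA$ a new unit which acts as the identity on both sides of $E$. This replaces $\A$ by its unitization. The new minimal projection $c$ of the bidual satisfies $\E_nc=0$ for $n\ge1$, so none of the four conditions is affected. We therefore assume until the end of Section~\ref{S:radius} that $\fA$, its left action on $E$, and all representations are unital.

One implication is easy, and we need it with coefficients. If $\fD$ is a unital C*-algebra, then the minimal tensor products $\A\otimes\fD$ and $\fB\otimes\fD$ are the tensor algebra and the Toeplitz algebra of $E\otimes\fD$.

\begin{lem}\label{easy}
If $a$ satisfies \textup{(4)}, then $\rho(a\otimes1)=0$ for every completely contractive, topologically irreducible representation $\rho$ of $\A\otimes\fD$.
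\end{lem}

\begin{proof}
We may suppose that $\rho$ is nonzero on the ideal $\A_1\otimes\fD$. Then this ideal acts topologically irreducibly. Let $\pi$ be the normal extension of $\rho(\,\cdot\otimes1)$ to $\A^{**}$, and let $z$ be the support of $\pi|_{\fA^{**}}$. Given nonzero central $c,c'\le z$, there are $n\ge1$, $\xi\in E_n$ and $d\in\fD$ with
\[ 0\ne\pi(c)\rho(\xi\otimes d)\pi(c')=\pi(c\xi c')\rho(1\otimes d). \]
So $z$ is strongly connected, and $\pi(a_n)=\pi(za_nz)=0$ for all $n$.
\end{proof}

Our irreducible representations will all come from the next two lemmas.

\begin{lem}\label{transitive}
Let $\omega$ be a pure state of $\fB$ with $\|\omega|_{\A_1}\|=1$. Then there are a completely contractive, algebraically irreducible representation $\rho$ of $\A$ on a Hilbert space, and a unit vector $h$, such that
\[ \omega(ab^*)=\ip{\rho(a)\rho(b)^*h,h}\quad\text{for all } a,b\in\A . \]
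\end{lem}

\begin{proof}
Let $\L=\bigcap_n\A_n^{**}$. Since $E_1^*\A_{n+1}\subset\A_n$, this is a weak-$*$ closed left ideal of $\fB^{**}$. Hence $\L=\fB^{**}P$ for a projection $P$. As $\L\A\subset\L$, we have $Pa=PaP$ for $a\in\A$.

Let $(\lambda,\H,h)$ be the GNS representation of $\omega$. There is a contraction $y\in\A_1^{**}$ with $\omega(y)=1$, and so $\lambda(y)h=h$. A weak-$*$ cluster point of the powers of $y$ is a contraction in $\L$ which fixes $h$. Therefore $h\in\K:=\lambda(P)\H$. The subspace $\K$ is invariant for $\lambda(\A)^*$, so the compression $\rho$ of $\lambda|_\A$ to $\K$ is a representation satisfying the stated formula.

Since $\lambda$ is irreducible, each contraction on $\K$ is the image of a contraction in $P\fB^{**}P\subset\A^{**}$. Thus, for a unit vector $k\in\K$, the convex set $\{\rho(a)k:\|a\|\le1\}$ is weakly dense in the unit ball of $\K$. It is then norm dense, and successive approximation gives $\rho(\A)k=\K$.
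\end{proof}

Let $\J$ be a closed subspace of $\A_1$. We call a nonempty set $\C$ of selfadjoint elements of $\fB$ \emph{admissible for $\J$} if no element of $\C$ is positive, and for each $s\in\C$ there is a contraction $y\in\J$ with $s+\re(1-y)\in\C$.

\begin{lem}\label{select}
If $\C$ is admissible for $\J$ and $s\in\C$, then $\fB$ has a pure state $\omega$ with $\omega(s)\le0$ and $\|\omega|_\J\|=1$.
\end{lem}

\begin{proof}
Choose contractions $y_i\in\J$ such that each $s_j=s+\sum_{i\le j}\re(1-y_i)$ lies in $\C$. The sequence $s_j$ increases. Hence $\omega\mapsto\sup_j\omega(s_j)$ is an affine, lower semicontinuous function from the state space into $(-\infty,\infty]$. By compactness its minimum is at most $0$. The minimum is attained on a closed face, and hence at a pure state $\omega$. Then $\omega(s)\le0$ and $\sum_i\re\omega(1-y_i)<\infty$, so $\omega(y_i)\to1$.
\end{proof}

\section{Strongly Connected Projections}\label{S:connected}

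The goal of this section is the following.

\begin{thm}\label{connected}
Let $\J\subset\A_1$ be a closed gauge invariant ideal of $\A$, and let $z$ be strongly connected with $z\J z\ne0$. Then $\fB$ has a pure state $\omega$ with $\|\omega|_\J\|=1$.
\end{thm}

By Lemma~\ref{select}, it suffices to find an admissible set for $\J$. Unless stated otherwise, projections in this section belong to $\fA^{**}$. Put $\J_n=(\J\cap E_n)^{**}$. We first observe that
\begin{equation}\label{paths}
 \text{if } 0\ne p,q\le z \text{ are projections, then } p\J_nq\ne0 \text{ for infinitely many } n .
\end{equation}
Passing to central supports shows that $p\E_nq\neq0$ for some $n\ge1$. Take $0\ne\xi\in z\J_mz$, and let $l$ be the least projection with $l\xi=\xi$. Any nonzero $\eta\in p\E_nl$ satisfies $\eta\xi\ne0$. Similarly, if $l'$ is the support of $|\eta\xi|$, then any nonzero $\eta'\in l'\E_{n'}q$ satisfies $\eta\xi\eta'\ne0$. This produces a nonzero element of $p\J_{n+m+n'}q$, and the process may be repeated.

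Call a projection $q\le z$ \emph{ample} if, for some $n\ge0$, the space $q\E_nz$ contains an infinite sequence of partial isometries with orthogonal ranges and a common nonzero initial projection. The proof of Theorem~\ref{connected} divides into two cases, which are Lemmas~\ref{ample} and~\ref{finite}.

\begin{lem}\label{ample}
If every nonzero projection $q\le z$ is ample, then there is an admissible set for $\J$.
\end{lem}

\begin{proof}
In this proof a \emph{polynomial} is a finite sum of elements of the spaces $\E_n$. We use an Egorov type principle, as in \cite{Sai}:
\begin{itemize}
\item[$(*)$] Let $d^{(i)}$ be a net of polynomials of bounded degree whose coefficients tend to $0$ $\sigma$-strongly. For every projection $q\ne0$ and $\ep>0$, there are an index $i$ and a projection $0\ne q'\le q$ with $\|d^{(i)}q'\|<\ep$.
\end{itemize}
Indeed, a normal state supported under $q$ is eventually small on $q\sum_n|d^{(i)}_n|^2q$. So this element of $q\fA^{**}q$ has a nonzero spectral projection $q'$ on which it is small.

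Say that $x\in\A^{**}$ is \emph{local} if, for every polynomial $b$, projection $q\ne0$ and $\ep>0$, there is a projection $0\ne q'\le q$ such that $xbq'$ is within $\ep$ of a polynomial. Polynomials are local. By shrinking $q$ twice, we see that sums and products of local elements are local.

Fix a nonzero $\sigma$-finite projection $e\le z$. Let $\C$ consist of those $s=s^*\in\fB$ for which there are a local element $c=ec$, a projection $0\ne q\le z$ and $\delta>0$ with
\[ c^*c=q\quad\text{and}\quad c^*sc\le-\delta q . \]
Then $-1\in\C$, and no element of $\C$ is positive. Fix $s\in\C$ together with such $c$, $q$ and $\delta$, and put $\ep=\delta/8$.

As $q$ is ample, some $q\E_nz$ contains partial isometries $t_0,t_1,\dots$ with orthogonal ranges and initial projection $q_1\ne0$. Take a maximal family of nonzero partial isometries $v_j\in q_1\J_{n_j}e$ with orthogonal initial projections $p_j$. It is countable, so we index it by integers $j\ge1$. By \eqref{paths}, $\sum p_j=e$. The strong sum $u=\sum_{j\ge1}t_jv_j$ lies in $\J^{**}$ and satisfies
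\[ u^*u=e,\qquad qu=u,\qquad t_0^*u=0 . \]
It is local, by $(*)$ applied to the polynomials $(e-\sum_{j\le i}p_j)b$.

Put $y=cu\in\J^{**}$, so that $y^*y=e$ and $ey=y$. The partial isometries $y^lct_0$, $l\ge0$, have initial projection $q_1$. Their ranges are mutually orthogonal and lie in the range of $c$. Choose $L$ with $\sqrt{2/L}<\ep$, and set
\[ c_1=L^{-1/2}\sum_{l=0}^{L-1}y^lct_0 . \]
Then $c_1=ec_1$ is local, and
\[ c_1^*c_1=q_1,\qquad c_1^*sc_1\le-\delta q_1,\qquad \|(1-y)c_1\|<\ep . \]

It remains to replace $y$ by an element of $\J$. Choose $0\ne q_2\le q_1$ and a polynomial $b$ with $\|c_1q_2-b\|<\ep$. Then $\|yb-b\|<3\ep$. If $K_N$ is the Fej\'er kernel, then
\[ \|F_N(x\xi)-F_N(x)\xi\|\le\|x\|\,\|\xi\|\int_\bT|1-\zeta^m|K_N(\zeta)\,d\zeta \]
for $x\in\A$ and $\xi\in E_m$. By weak-$*$ continuity the same holds for $x\in\A^{**}$ and $\xi\in\E_m$. Since $F_N(b)\to b$, we get $\|F_N(y)b-b\|<4\ep$ for some $N$. By convexity there are contractions $y_i\in\J$ such that the coefficients of $F_N(y_i)$ converge $\sigma$-strongly to those of $F_N(y)$. So $(*)$ provides a contraction $y'=F_N(y_i)\in\J$ and $0\ne q'\le q_2$ with $\|(y'-F_N(y))bq'\|<\ep$. With $c'=c_1q'$ we obtain $\|(1-y')c'\|<7\ep$, and hence
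\[ c'^*\big(s+\re(1-y')\big)c'\le-\ep q' . \]
Thus $s+\re(1-y')\in\C$.
\end{proof}

In the remaining case there are no isometries with small range. We instead pass repeatedly to smaller projections, and use a trace to keep control of the state.

\begin{lem}\label{finite}
If some nonzero projection $e\le z$ is not ample, then there is an admissible set for $\J$.
\end{lem}

\begin{proof}
Taking $n=0$ in the definition shows that $e$ is finite. Subprojections of $e$ are not ample. So we may assume that $M=e\fA^{**}e$ is either abelian or of type II$_1$.

For projections $p,f\in M$, the space $Y=p\J_nf$ is a self-dual right module over $fMf$. Its von Neumann algebra of endomorphisms is finite, since otherwise $Y$ would contain a sequence making $e$ ample. Hence the centre-valued dimension of $Y$ is finite, though possibly unbounded. We use the standard facts that this dimension is additive, that it is integer valued when $M$ is abelian, and that a module of dimension at most $1$ has the form $u(fMf)$ for a partial isometry $u$.

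\smallskip
\emph{A periodic case.} Suppose that $M$ is abelian and some $e\J_ne$ contains a nonzero partial isometry $v$ which commutes with $M$. Let $\phi$ be a normal state of $\fA^{**}$ supported under $v^*v$. Let $\omega$ be a cluster point, as $L\to\infty$, of the states
\[ b\mapsto\frac1L\sum_{i,j=1}^L\phi\big(\Phi(v^{*i}bv^j)\big) \]
of $\fB$. Then $\omega(y)=\phi(v^*y)$ for $y\in\J\cap E_n$, so $\|\omega|_\J\|=1$. Hence $\{s=s^*:\omega(s)<0\}$ is admissible. From now on we exclude this case.

\smallskip
\emph{Towers.} Let $p,q\in M$ be projections. A \emph{link} from $q$ to $p$ is an element $v\in p\J_nq$ with $v^*v=q$ and $(pMp)v\subset vM$. Then $\gamma_v(x)=v^*xv$ is a unital normal $*$-homomorphism of $pMp$ into $qMq$, and $xv=v\gamma_v(x)$. A product of consecutive links is a link.

Consider mutually orthogonal nonzero projections $e_1,\dots,e_m\in M$ and links $v_i$ from $e_i$ to $e_{i+1}$ for $i<m$. Put
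\[ w_1=e_1,\qquad w_{i+1}=v_iw_i,\qquad S=m^{-1/2}\sum_{i=1}^mw_i, \]
and define $\gamma(x)=w_m^*xw_m$ on $e_mMe_m$. A \emph{tower} of height $m$ consists of these data and a normal state $\phi$ of $e_1Me_1$ whose centralizer contains the range of $\gamma$. The projection $e$ with a normal tracial state is a tower of height $1$. Since $S^*S=e_1$, each tower defines a state
\[ \omega(b)=\phi\big(\Phi(S^*bS)\big) \]
of $\fB$. The partial isometry $y=\sum v_i\in\J^{**}$ satisfies $S^*yS=(1-\frac1m)e_1$. Therefore $\|\omega|_\J\|\ge1-\frac1m$.

We will prove the following doubling property.
\begin{itemize}
\item[$(**)$] Let $s$ be the real part of an element of $E_0+\dots+E_d$. If the state of a tower of height $m$ is negative at $s$, then so is the state of some tower of height $2m$.
\end{itemize}
Granting this, let $\C$ be the set of $s\in\re\A$ at which some tower state is negative. Given $s\in\C$, choose $\ep>0$ and $s'\in\C$ of the form in $(**)$ with $s+\ep\le s'$. By doubling, we find a tower of height greater than $1/\ep$ whose state $\omega$ has $\omega(s')<0$. There is a contraction $y\in\J$ with $\re\omega(1-y)<\ep$, and then $s+\re(1-y)\in\C$. So $\C$ is admissible.

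\smallskip
\emph{A link from the top to the bottom.} To prove $(**)$, put $G=\Phi(S^*sS)\in e_1Me_1$, so that $\phi(G)<0$. The normal functional $x\mapsto\phi(\gamma(x)G)$ on $e_mMe_m$ is selfadjoint. Let $f\ne0$ be the support of its negative part. Then
\begin{equation}\label{negative}
 \phi(\gamma(x)G)<0\quad\text{for every nonzero positive } x\in fMf .
\end{equation}
In particular, $\phi\circ\gamma$ is a faithful trace on $fMf$.

We claim that there are orthogonal nonzero projections $f_1,f_2\le f$, a central projection $c$ of $M$, and a link $u\in\J_n$ from $f_1$ to $q:=\gamma(f_2)c$, such that
\begin{equation}\label{link}
 n>d,\qquad \phi(qG)<0,\qquad \gamma_u\text{ is injective}.
\end{equation}
In the abelian case put $f'=f''=f$. In the type II$_1$ case write $f=f'+f''$ with both terms nonzero projections. On the centre of $M$, the functional $x\mapsto\phi(x\gamma(f')G)$ is selfadjoint, and it is negative at $e$. Let $c_0$ be the support of its negative part, and put $q_0=\gamma(f')c_0$. By \eqref{paths}, there is an $n>d$ with $Y=q_0\J_nf''\ne0$.

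Suppose that $M$ is of type II$_1$. After cutting $f''$ by a central projection, we may assume that $Y\ne0$ has dimension at most some integer $k$. Let $c\le c_0$ be the least central projection which acts as the identity on the left of $Y$. Then $cq_0Mq_0$ acts faithfully on $Y$, and $\phi(c\gamma(f')G)<0$. Split $f'$ into $k$ equivalent projections. One of them, $f_2$, satisfies $\phi(qG)<0$, where $q=\gamma(f_2)c$. The module $Y$ is a direct sum of $k$ copies of $qY$. Hence $qY=u(f''Mf'')$ for a partial isometry $u\in qY$. This is a link from $f_1=u^*u\le f''$ to $q$, and \eqref{link} holds.

Suppose that $M$ is abelian. Among the nonzero modules $pYp'$ whose dimension is constant on $p'$, where $p,p'\in M$ are projections, choose one of least dimension. For a projection $p_1\le p$, the dimension of $p_1Yp'$ takes only this value and $0$. So left multiplication by $p_1$ on $pYp'$ is right multiplication by a projection. Consequently any nonzero partial isometry $u_0\in pYp'$ is a link from $f_0=u_0^*u_0$ to $q_0$. Then $v=w_mu_0$ is a link from $f_0$ to $f$. If $\gamma_v(x)\le x$ for all projections $x\le f$, then considering $f-x$ as well gives $\gamma_v(x)=xf_0$. This says that $v$ commutes with $M$, which was excluded. Hence there is a projection $f_2\le f$ with $f_1:=\gamma_v(f_2)(f-f_2)\ne0$. Put $u=u_0f_1$, and let $q=c$ be the least projection with $qu=u$. Then $q\le\gamma(f_2)c_0$, and \eqref{link} holds again.

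\smallskip
\emph{Doubling.} For a projection $x\le e_m$, let $x^{(i)}\le e_i$ be its image under $\gamma_{v_{m-1}\cdots v_i}$, with $x^{(m)}=x$. The $2m$ projections
\[ f_1^{(1)},\dots,f_1^{(m)},\ q,\ f_2^{(2)},\dots,f_2^{(m)} \]
are nonzero and mutually orthogonal. They are joined in this order by restrictions of the $v_i$, with $u$ in the middle. The corresponding sum is
\[ S'=2^{-1/2}\big(S\gamma(f_1)+Suw_m\big). \]

Put $\beta=\gamma\circ\gamma_u$. Then $\tau=\phi\circ\beta$ is a faithful normal trace on $qMq$. The algebra $\gamma(f_2Mf_2)c$ lies in the centralizer of $\phi$. Hence it commutes with the density of $\phi|_{qMq}$ with respect to $\tau$, and $\phi(qGq)=\phi(qG)<0$. Truncating and normalizing this density, we get a positive element $h\in qMq$ which commutes with $\gamma(f_2Mf_2)c$ and satisfies
\[ \tau(h)=1\quad\text{and}\quad\tau(hqGq)<0 . \]
As $\beta(h)$ is in the centralizer of $\phi$, the formula $\phi'(x)=\phi(\beta(h)x)$ defines a normal state of $\gamma(f_1)M\gamma(f_1)$. The homomorphism from the top of the new chain to its bottom is $x\mapsto\beta(\gamma(x)c)$. Its range lies in the centralizer of $\phi$ and commutes with $\beta(h)$, so it lies in the centralizer of $\phi'$. We have therefore built a tower of height $2m$.

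Finally, $S^*sS$ is a finite sum of elements of the spaces $\E_j$ and $\E_j^*$, and $G$ is its term of degree zero. Since $n>d$, the cross terms in $S'^*sS'$ have no part of degree zero. Thus
\[ 2\,\Phi(S'^*sS')=\gamma(f_1)G\gamma(f_1)+\beta(qGq). \]
The value of $\phi'$ on the right side is $\phi\big(\gamma(\gamma_u(h))G\big)+\tau(hqGq)$. This is negative, by \eqref{negative} and the choice of $h$. So $(**)$ holds.
\end{proof}

\section{The Spectral Radius}\label{S:radius}

We now go in the other direction. Write $\spr$ for the spectral radius, and let $\fU$ be the UHF algebra of type $2^\infty$.

\begin{thm}\label{radius}
Let $a\in\A_1$ have $\spr(a)>0$. Then $\A\otimes\fU$ has a completely contractive, algebraically irreducible representation $\rho$ on a Hilbert space with $\rho(a\otimes1)\ne0$.
\end{thm}

We recall the representation theory from \cite[\S3]{MS}. Completely contractive representations $\pi$ of $\A$ on $\H$ correspond to pairs $(\sigma,T)$, where $\sigma=\pi|_\fA$ is a $*$-representation and $T:E\otimes_\sigma\H\to\H$ is a contraction intertwining the left actions of $\fA$. The relation is $\pi(\xi)h=T(\xi\otimes h)$. Each such $\pi$ is the compression of a $*$-representation of $\fB$ to a coinvariant subspace. Hence there is a unique unital completely positive map $\hat\pi$ on $\fB$ with $\hat\pi(bc^*)=\pi(b)\pi(c)^*$ for $b,c\in\A$. We use the same symbols for the matrix amplifications of these maps.

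The formula $\Theta(x)=T(1\otimes x)T^*$ defines a normal, completely positive contraction of $\sigma(\fA)'$ into itself. It satisfies
\begin{equation}\label{dominate}
 \pi(\xi)x\pi(\xi)^*\le\|\xi\|^2\Theta(x)\quad\text{for }\xi\in E_1\text{ and }0\le x\in\sigma(\fA)' .
\end{equation}
Call an operator $D\ge0$ \emph{transient} for $\pi$ if $D=X-\Theta(X)$ for some positive $X\in\sigma(\fA)'$.

Fix $a\in\A_1$ with $\spr(a)=1$. A completely contractive representation $\pi$ is \emph{peripheral} if $\spr(\pi(a))=1$. This means that $\|\pi(a^n)\|\ge1$ for all $n$, so an ultraproduct of peripheral representations is peripheral. The next lemma says that the spectral radius survives when a transient part is removed.

\begin{lem}\label{peripheral}
Let $\pi$ be peripheral and let $D$ be transient for $\pi$. Then an ultrapower of $\pi$ has a coinvariant subspace $\K$ such that $D\K=0$ and the compression to $\K$ is peripheral.
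\end{lem}

\begin{proof}
Replacing $D$ by the larger transient operator $\sum_{j\ge0}2^{-j}\Theta^j(D)$, we may assume that $\Theta(D)\le2D$. Write $D=X-\Theta(X)$ and put $Y=1+X$, so that $\Theta(Y)\le Y-D$. We may replace $\pi$ by $Y^{-1/2}\pi(\cdot)Y^{1/2}$ and $D$ by $Y^{-1/2}DY^{-1/2}$. For if $\K$ works for the new pair, then $Y^{-1/2}\K$ works for the old one. Thus we may assume that
\[ TT^*\le1-D\quad\text{and}\quad\Theta(D)\le2D . \]

By Vesentini's theorem \cite{Ves}, the spectral radius of a holomorphic function with values in a Banach algebra is subharmonic. We use this twice. First, $\spr(a(\zeta))\le1$ on $\bD$ and $a(0)=0$. So the maximum principle gives
\begin{equation}\label{inside}
 \spr(a(t))<1\quad\text{for }0\le t<1 .
\end{equation}
Next, for $j\ge2$ let $G_j=(D^{1/j}-1/j)_+$. This is a function of $D$ with values in $[0,1]$ which vanishes near $0$. Hence there is an $\eta>0$ such that
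\[ |1-\zeta G_j|^2(1-D)\le1\quad\text{whenever }|1-\zeta|<1+\eta . \]
For $\zeta$ in this open disk, the pair $(\sigma,(1-\zeta G_j)T)$ defines a completely contractive representation $\pi_{j,\zeta}$. The function $\pi_{j,\zeta}(a)$ is a uniform limit of polynomials in $\zeta$. Its spectral radius is at most $1$, and equals $1$ at the interior point $\zeta=0$. Therefore $\pi_{j,1}$ is peripheral.

Fix a free ultrafilter on the integers. Let $\pi'$ be the ultraproduct of the $\pi_{j,1}$, and continue to write $\pi$ and $D$ for their ultrapowers. Let $G$ be the ultraproduct of the $G_j$, which is also that of the $D^{1/j}$. Then $\pi'$ is peripheral, $DG=D$, and $\pi'(\xi)=(1-G)\pi(\xi)$ for $\xi\in E_1$.

Hansen's inequality \cite{Han} states that $Wx^pW^*\le(WxW^*)^p$ when $\|W\|\le1$, $x\ge0$ and $0<p\le1$. It gives $\Theta(D^{m/j})\le2^{m/j}D^{m/j}$ for $j\ge m$. Using \eqref{dominate} and passing to the limit, we obtain
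\[ \pi(\xi)G^m\pi(\xi)^*\le\|\xi\|^2G^m\quad\text{for }\xi\in E_1\text{ and }m\ge1 . \]
The spectral subspace $\K_t$ of $G$ for $[0,t]$ consists of the vectors $k$ with $\|G^mk\|=O(t^m)$. So $\K_t$ is coinvariant for both $\pi$ and $\pi'$. Put $\K=\K_{1/2}$. Since $D=DG^m$ for all $m$, we have $D\K=0$.

For each $N$, the operator $\pi'(a)$ is triangular with respect to the chain $\K_{1/N}\subset\K_{2/N}\subset\dots\subset\K_1$. Hence one of its diagonal blocks has spectral radius $1$. Let $P_N$ be the projection onto this block, and let $\K_{t_N}$ be the first member of the chain containing it. The compressions of $\pi'$ and of $b\mapsto\pi(b(1-t_N))$ by $P_N$ are completely contractive representations. They agree on $\fA$, and differ by at most $1/N$ on the unit ball of $E_1$. So their difference tends to $0$ in norm at each element of $\A$. Consequently
\[ \liminf_{N\to\infty}\big\|P_N\,\pi\big(a(1-t_N)^n\big)P_N\big\|\ge1\quad\text{for every }n . \]
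If $t$ is a cluster point of $(t_N)$, then $\spr(a(1-t))\ge1$, and so $t=0$ by \eqref{inside}. Thus $t_N\to0$. In particular $P_N\le P_\K$ eventually, and $\|P_\K\pi(a^n)P_\K\|\ge1$ for every $n$.
\end{proof}

The second ingredient is a duality between transient operators and approximate fixed vectors.

\begin{lem}\label{duality}
Let $\pi$ be a completely contractive representation on $\H$, and let $s=s^*\in M_n(\fB)$. Suppose that $\hat\pi(s)+D\otimes1_n$ is not positive for any transient $D$. Then for each $\ep>0$ there are a power $m$ of $2$, a unit vector $k\in\H^{nm}$ and a contraction $y\in M_{nm}(\A_1)$ such that
\[ \ip{\hat\pi(s\otimes1_m)k,k}<0\quad\text{and}\quad|1-\ip{\pi(y)k,k}|<\ep . \]
\end{lem}

\begin{proof}
Fix $V>\|s\|/\ep^2$. The pairs
\[ \big(\hat\pi(s)+(X-\Theta(X))\otimes1_n,\ X-\Theta(X)\big),\qquad X\in\sigma(\fA)',\quad0\le X\le V, \]
form a weak-$*$ compact convex subset of $\B(\H^n)\oplus\B(\H)$ which misses the positive cone. So some normal positive functional has negative supremum on this set. After a small perturbation, we may take it to be a finite sum of vector functionals. That is, there are vectors $k\in\H^{nm}$ and $\kappa=k\oplus k_1\in\H^l$ such that the functional $\mu(x)=\ip{x^{(l)}\kappa,\kappa}$ on $\sigma(\fA)'$ satisfies
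\[ \ip{\hat\pi(s\otimes1_m)k,k}+\mu(X-\Theta(X))<0\quad\text{for }0\le X\le V . \]
Adding zero entries, we can take $m$ to be a power of $2$. Setting $X=0$ gives the first assertion, and allows us to normalize so that $\|k\|=1$. The positive part of $\mu-\mu\circ\Theta$ then has norm at most $\|s\|/V<\ep^2$. Hence, for some $r<1$, there is a normal positive functional $\nu$ with
\[ \mu\le r^2\mu\circ\Theta+\nu\quad\text{and}\quad\|\nu\|<\ep^2 . \]

Represent $\nu$ by a vector $\eta\in\H^{(\infty)}$. The last inequality says that
\[ (1\otimes x)rT^*\kappa\oplus x\eta\longmapsto x\kappa,\qquad x\in\sigma(\fA)', \]
is a contraction, where all operators act entrywise. Extend it by zero on the orthogonal complement of its domain, and write it as $[\,L^*\ \ C^*\,]$. The contraction $L:\H^l\to(E\otimes_\sigma\H)^l$ intertwines $x$ with $1\otimes x$ for all $x\in\sigma(\fA)'$. With $Z=rTL$, we have
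\begin{equation}\label{colligation}
 \|Z\|\le r,\qquad Z^*Z+C^*C\le1,\qquad\kappa=Z^*\kappa+C^*\eta .
\end{equation}
The linking algebra of $E$ acts on $(E\otimes_\sigma\H)\oplus\H$ with commutant $\{(1\otimes x)\oplus x:x\in\sigma(\fA)'\}$. By the double commutant theorem and Kaplansky's density theorem, $L$ is a strong limit of operators $h\mapsto\xi_i\otimes h$, where the $\xi_i$ are contractions in $M_l(E_1)$. Thus $\pi(r\xi_i)\to Z$ strongly.

Write $Z=[Z_{ij}]_{i,j=0}^1$ with respect to the decomposition $\kappa=k\oplus k_1$, and let
\[ R(Z)=Z_{00}+Z_{01}(1-Z_{11})^{-1}Z_{10} . \]
For $h\in\H^{nm}$, put $h_1=(1-Z_{11})^{-1}Z_{10}h$ and $g=h\oplus h_1$. Then $Zg=R(Z)h\oplus h_1$. So \eqref{colligation} yields
\[ \|R(Z)h\|^2+\|Cg\|^2\le\|h\|^2\quad\text{and}\quad\ip{h-R(Z)h,k}=\ip{Cg,\eta}. \]
Taking $h=k$ gives $|1-\ip{R(Z)k,k}|\le\|\eta\|<\ep$. The same calculation shows that $R$ takes strict contractions to contractions. Hence $y_i=R(r\xi_i)$ is a contraction in $M_{nm}(\A_1)$. Expanding the inverse as a geometric series shows that $\pi(y_i)\to R(Z)$ strongly. So some $y_i$ has the required property.
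\end{proof}

\begin{proof}[Proof of Theorem~\ref{radius}]
We may assume that $\spr(a)=1$. Peripheral representations exist, since $\fB$ has a faithful $*$-representation. To each peripheral $\pi$ associate the set
\[ Q(\pi)=\Big\{s\in\bigcup_{j\ge0}\fB\otimes M_{2^j}:s=s^*\text{ and }\hat\pi(s)\ge0\Big\}\subset\fB\otimes\fU . \]
Any chain of such sets has an upper bound, given by an ultraproduct. So we can choose a peripheral $\pi$ for which $Q(\pi)$ is maximal. Let $\C$ consist of the selfadjoint elements of $\bigcup_j\fB\otimes M_{2^j}$ which are not in $Q(\pi)$. None of them is positive. We show that $\C$ is admissible for $\A_1\otimes\fU$.

Let $D$ be transient, and let $\pi_\K$ be the peripheral compression from Lemma~\ref{peripheral}. As $\K$ is coinvariant, $\hat\pi_\K$ is a compression of the ultrapower of $\hat\pi$. Hence $Q(\pi_\K)\supset Q(\pi)$, and equality holds by maximality. If $\hat\pi(s)+D\otimes1\ge0$, then compressing to $\K$ gives $s\in Q(\pi_\K)=Q(\pi)$. Therefore every element of $\C$ satisfies the hypothesis of Lemma~\ref{duality}.

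Given $s\in\C$, choose $\ep>0$ with $s+\ep\in\C$, and apply that lemma to $s+\ep$. The resulting $k$ and $y$ satisfy
\[ \big\langle\hat\pi\big(s\otimes1_m+\re(1-y)\big)k,k\big\rangle<0 . \]
Since $s\otimes1_m$ and $s$ are the same element of $\fB\otimes\fU$, the set $\C$ is admissible.

Now $\frac12-aa^*\in\C$. By Lemma~\ref{select}, applied to $E\otimes\fU$, there is a pure state $\omega$ of $\fB\otimes\fU$ which has norm one on $\A_1\otimes\fU$ and satisfies $\omega(aa^*\otimes1)\ge\frac12$. Lemma~\ref{transitive} provides $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both (1) and (3) clearly imply (2), and (4) implies (3) by Lemma~\ref{easy}.

The elements satisfying (2) form a closed gauge invariant ideal $\J$. An irreducible $*$-representation of $\fA$ is algebraically irreducible by Kadison's transitivity theorem. Composing such representations with $\Phi|_\A$ shows that $\J\subset\A_1$. If $z\J z\ne0$ for a strongly connected $z$, then Theorem~\ref{connected} and Lemma~\ref{transitive} give a representation as in (2) which is nonzero on $\J$. This is impossible. As $\J$ contains the Fourier coefficients of its elements, (2) implies (4).

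Suppose that $a$ satisfies (4), and let $b\in\A$. Then $ab\in\A_1$. By Lemma~\ref{easy}, every completely contractive irreducible representation of $\A\otimes\fU$ annihilates $ab\otimes1$. Theorem~\ref{radius} shows that $\spr(ab)=0$. Since $b$ is arbitrary, $a\in\Rad\A$.
\end{proof}

\section{Semicrossed Products}\label{S:applications}

For a unital endomorphism $\alpha$, the semicrossed product is the tensor algebra with $E_n=\ft^n\fA$ and $b\ft=\ft\alpha(b)$. In general, it is an ideal in the semicrossed product of the unitized system. The new minimal projection of the bidual then annihilates $\fA$, and lies in no larger strongly connected projection. So Theorem~\ref{main} takes the following form.

\begin{cor}
Let $\alpha$ be a $*$-endomorphism of a C*-algebra $\fA$. An element $\sum\ft^nb_n$ of $\fA\times_\alpha\bZ_+$ is in the radical if and only if $b_0=0$ and
\[ \alpha^n(z)b_nz=0\quad\text{for all }n\ge1 \]
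whenever $z$ is a central projection of $\fA^{**}$ with this property: for all nonzero central projections $c,c'\le z$, there is a $k\ge1$ with $\alpha^k(c)c'\ne0$.
\end{cor}

To obtain topological descriptions, we use a second consequence.

\begin{cor}\label{tensor}
Let $\A$ be a tensor algebra.
\begin{enumerate}
\item $(\Rad\A)\otimes\fD\subset\Rad(\A\otimes\fD)$ for every unital C*-algebra $\fD$.
\item Let $w_0\in\Rad\A$, let $u_k\in\A$ be contractions, and put $w_k=w_{k-1}u_kw_{k-1}$. Then $\|w_k\|^{1/2^k}\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma~\ref{easy} and Theorem~\ref{main}, the latter applied to both $E$ and $E\otimes\fD$. For (2), let $S_1,S_2,\dots$ be isometries with orthogonal ranges. By (1), $x=\sum_j2^{-j}u_jw_0\otimes S_j$ is quasinilpotent. Every product of $N$ of the elements $2^{-j}u_jw_0$ has norm at most $\|x^N\|$. Now $w_k$ is $w_0$ times a product of $2^k-1$ factors, among which $u_jw_0$ occurs $2^{k-j}$ times. Hence $\|w_k\|\le4^{2^k}\|w_0\|\,\|x^{2^k-1}\|$.
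\end{proof}

For instance, $\fA\times_\alpha\bZ_+$ is semisimple for every unital endomorphism of a simple unital C*-algebra. Indeed, if $0\ne\xi\in E_n$ is in the radical, choose finitely many $b_i\in\fA$ with $\sum b_i^*\xi^*\xi b_i=1$. Then $\sum\xi b_i\otimes S_i$ is a quasinilpotent isometry, which is absurd.

An automorphism $\alpha$ of $\fA$ acts on $\Prim\fA$. Call a closed invariant set \emph{nonwandering} if each of its nonempty relatively open subsets $O$ meets $\alpha^n(O)$ for some $n\ge1$. By iteration, this then happens for arbitrarily large $n$. The closure of the union of all nonwandering sets is nonwandering, and is called the \emph{Birkhoff centre}.

\begin{cor}
Let $\alpha$ be an automorphism of a C*-algebra $\fA$, and let $J$ be the intersection of the primitive ideals in the Birkhoff centre. Then
\[ \Rad(\fA\times_\alpha\bZ_+)=\Big\{\sum\ft^nb_n:b_0=0\text{ and }b_n\in J\text{ for }n\ge1\Big\}. \]
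\end{cor}

\begin{proof}
Let $z$ be strongly connected, and put
\[ I=\{b\in\fA:\alpha^k(b)z=0\text{ for all }k\in\bZ\}. \]
An ideal not contained in $I$ has a translate $I_1$ with $I_1z\ne0$. If $c$ is the product of $z$ with the unit of $I_1^{**}$, then $\alpha^n(c)c\ne0$ for some $n\ge1$. So $\alpha^n(I_1)I_1\not\subset I$. Thus the hull of $I$ is nonwandering, and $Jz=0$. This proves the inclusion $\supset$.

For a monomial $w=\ft^nb$, write $\|w\|_J=\|b+J\|$, and suppose that this is nonzero. The set of $P$ in the centre with $\|b+P\|>\frac34\|w\|_J$ is nonempty and relatively open. So there are $k\ge n$ and a point $P$ of the centre at which both $b$ and $\alpha^k(b)$ have norm greater than $\frac34\|w\|_J$. By Kadison's transitivity theorem, there is a contraction $x\in\fA$ with $\|\alpha^k(b)xb+P\|\ge\frac12\|w\|_J^2$. Then $u=\ft^{k-n}\alpha^{-n}(x)$ satisfies $\|wuw\|_J\ge\frac12\|w\|_J^2$. Iterating and applying Corollary~\ref{tensor}(2), we see that $w$ is not in the radical. Since the radical is gauge invariant, the inclusion $\subset$ follows.
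\end{proof}

Next let $\sigma_1,\dots,\sigma_d$ be continuous self-maps of a compact metric space $X$. The tensor algebra $\A(X,\sigma)$ of \cite{DKmem} is generated by $\rC(X)$ and isometries $\fs_i$ with orthogonal ranges such that $f\fs_i=\fs_i(f\circ\sigma_i)$. For a word $w=i_n\cdots i_1$, put $\fs_w=\fs_{i_n}\cdots\fs_{i_1}$ and $\sigma_w=\sigma_{i_n}\circ\dots\circ\sigma_{i_1}$. Define a self-map of $X\times\{1,\dots,d\}^{\bN}$ by
\[ \tau(x,i_1,i_2,\dots)=(\sigma_{i_1}(x),i_2,i_3,\dots). \]
Let $R_w$ be the set of $x\in X$ for which some point $(x,i_1,\dots,i_n,\dots)$ is recurrent for $\tau$.

\begin{cor}
An element $\sum\fs_wf_w$ of $\A(X,\sigma)$ is in the radical if and only if $f_\emptyset=0$ and $f_w$ vanishes on $R_w$ for every nonempty word $w$.
\end{cor}

\begin{proof}
Let $w\ne\emptyset$, and suppose that $\rho(\fs_wf)\ne0$ for some $\rho$ as in Theorem~\ref{main}(2). Put $w_1=w$, and choose $g_1$ supported in $\{f\ne0\}$ with $\rho(\fs_{w_1}g_1)\ne0$. If $\rho(\fs_{w_k}g_k)\ne0$, then by irreducibility
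\[ \rho(\fs_{w_k}g_k\,\fs_vh\,\fs_{w_k}g_k)\ne0 \]
for some word $v$ and function $h$. Put $w_{k+1}=w_kvw_k$. A partition of unity yields a function $g_{k+1}$ with $\rho(\fs_{w_{k+1}}g_{k+1})\ne0$ whose support has diameter less than $1/k$ and lies in $\supp g_k\cap\sigma_{vw_k}^{-1}(\supp g_k)$. These supports shrink to a point $x$, and the words $w_k$, read from the right, converge to a sequence $\mathbf i$. The point $(x,\mathbf i)$ is recurrent and $f(x)\ne0$. So the stated condition is sufficient.

Conversely, let $b_0=\sum_{|v|=n}\fs_vf_v$. Suppose that $|f_w(x)|>\delta>0$, where $(x,\mathbf i)$ is recurrent and $w=i_n\cdots i_1$. Assume that $b_k$ is homogeneous of degree $n_k$, and that its coefficient at the word $i_{n_k}\cdots i_1$ has modulus greater than $\delta^{2^k}$ at $x$. Choose $N>n_k$ so that $\tau^N(x,\mathbf i)$ has the same first $n_k$ letters as $(x,\mathbf i)$, and so that the same inequality holds at its $X$-coordinate. Then
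\[ b_{k+1}=b_k\,\fs_{i_N\cdots i_{n_k+1}}\,b_k \]
has the corresponding property. Hence $\|b_k\|\ge\delta^{2^k}$ for all $k$, and $b_0$ is not in the radical by Corollary~\ref{tensor}(2). Gauge invariance completes the proof.
\end{proof}

In \cite{DKM}, a nonzero radical always comes from a wandering open set, and so contains a nonzero nilpotent ideal. We end by showing that this fails for tensor algebras, which explains why Theorem~\ref{main} refers to the bidual. The construction was suggested by the dense open projections of Akemann and Bice \cite{AB} which are not regular.

\begin{thm}\label{example}
There is a nonzero C*-correspondence over $\rC(X)$, where $X$ is the Cantor set, whose tensor algebra $\A$ is prime and satisfies $\Rad\A=\A_1$.
\end{thm}

\begin{proof}
Let $Y=\{y_1,y_2,\dots\}$ be a dense set of distinct points of $X$. Put $\ell(y_j)=j$, and $\ell=\infty$ off $Y$. Choose distinct points $y_{j,k}\in Y$, for $k\ge j$, such that
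\[ \lim_{k\to\infty}y_{j,k}=y_j\quad\text{and}\quad k<\ell(y_{1,k})<\dots<\ell(y_{k,k}). \]
For $i>j$ we define a map $\theta_{ij}$ on a clopen neighbourhood of $y_i$ which misses $y_1,\dots,y_j$. For all large $k$, take disjoint clopen neighbourhoods of the points $y_{i,k}$ inside this domain, with diameters tending to $0$, so that the $k$th one misses $y_i$ and all points where $\ell\le\ell(y_{j,k})$. Let $\theta_{ij}$ equal $y_{j,k}$ on the $k$th neighbourhood, and $y_j$ elsewhere. We obtain a countable family of continuous maps $\theta:O_\theta\to X$, with clopen domains and values in $Y$, such that $\ell(\theta(x))<\ell(x)$.

Fix numbers $c_\theta>0$ with $\sum c_\theta^2<\infty$. Let $\rC(X)$ act on the left of the Hilbert module $\bigoplus_\theta\rC(O_\theta)$ by $(hf)_\theta=(h\circ\theta)f_\theta$. Let $E$ be the closed subbimodule of all $f$ such that
\[ f_\theta(x)/c_\theta=f_{\theta'}(x)/c_{\theta'}\quad\text{whenever }\theta(x)=\theta'(x). \]
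It contains $g=(c_\theta)$. A \emph{path} is a sequence of points of the form $(x,\theta_1(x),\dots,\theta_n\cdots\theta_1(x))$. For $f\in E_n$, the number
\[ f_{\theta_n,\dots,\theta_1}(x)/(c_{\theta_1}\cdots c_{\theta_n}) \]
depends only on the path, because this holds for elementary tensors. It is continuous in $x$ when the maps are fixed.

Every path of positive length ends in $Y$. Hence a strongly connected projection would dominate the atom $p$ of $\rC(X)^{**}$ at some $y_j$. But $\ell$ strictly decreases along paths, so $p\,\E_np=0$ for $n\ge1$. Thus there are no strongly connected projections, and $\Rad\A=\A_1$ by Theorem~\ref{main}.

Let $f\in E_n$ and $f'\in E_m$ be nonzero, where $n,m\ge0$. By density, $f$ is nonzero on a path $(y_{j_0},\dots,y_{j_n})$. This path is traced by the maps $\theta_{j_0j_1},\dots,\theta_{j_{n-1}j_n}$. By continuity, $f$ is nonzero on the path $(y_{j_0,k},\dots,y_{j_n,k})$ for all large $k$. Also $f'$ is nonzero on a path starting at some $y_i$. When $k>i$, the pair $(y_{j_n,k},y_i)$ is a path, and $g$ is nonzero on it. Therefore $f'gf\ne0$. Applying this to the lowest nonzero Fourier coefficients shows that $a'\A a\ne0$ for all nonzero $a,a'\in\A$. So $\A$ is prime.
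\end{proof}

\end{document}
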